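\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Quasi-log structures on slc pairs]{A short construction of quasi-log structures on semi log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem that a quasi-projective semi log canonical pair carries a quasi-log structure whose qlc centers are its slc strata. The construction consists of one blow-up and one log resolution of an irreducible variety. The same argument shows that quasi-projectivity can be dropped.
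\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this paper is to simplify the proof of the main theorem of \cite{fujino-slc}. That theorem places semi log canonical pairs within Ambro's theory of quasi-log varieties (see \cite{ambro}). Fujino deduced from it the vanishing, base point free, and cone theorems for such pairs. In brief, it reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{fujino-slc}}]\label{short}
If $(X,\Delta)$ is semi log canonical and $X$ is quasi-projective, then $[X,K_X+\Delta]$ is a quasi-log variety with only qlc singularities.
\end{thm}

We prove the precise version in full. Its conditions (1)--(4) give Theorem \ref{short} by the definition of a quasi-log variety, and (5) identifies the qlc centers.

\begin{thm}[{Main theorem, \cite[Theorem 1.2]{fujino-slc}}]\label{main}
For every quasi-projective semi log canonical pair $(X,\Delta)$ of dimension $n$, there exist a smooth quasi-projective $(n+1)$-fold $M$, a simple normal crossing divisor $Z$ and a subboundary $\mathbb R$-divisor $B$ on $M$, and a projective surjection $h\colon Z\to X$ such that the following hold for $\Delta_Z=B|_Z$.
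\begin{itemize}
\item[(1)] No component of $Z$ is a component of $B$.
\item[(2)] The support of $Z+B$ has simple normal crossings.
\item[(3)] $K_Z+\Delta_Z\sim_{\mathbb R}h^*(K_X+\Delta)$.
\item[(4)] The natural map $\mathcal O_X\to h_*\mathcal O_Z(\lceil-\Delta_Z^{<1}\rceil)$ is an isomorphism. In particular, $h_*\mathcal O_Z\simeq\mathcal O_X$.
\item[(5)] The $h$-images of the strata of $(Z,\Delta_Z)$ are exactly the slc strata of $(X,\Delta)$.
\end{itemize}
\end{thm}

\begin{rem}\label{supp}
We also recover the supplements in \cite[Remarks 1.3 and 1.5]{fujino-slc}. When $K_X+\Delta$ is $\mathbb Q$-Cartier, $B$ can be taken to be a $\mathbb Q$-divisor, with $\sim_{\mathbb Q}$ in (3). When the irreducible components of $X$ are smooth in codimension one, $h$ can be taken to be birational.
\end{rem}

\begin{say}[Earlier work]
The only earlier proof of Theorem \ref{main} known to us is that of \cite[Section 4]{fujino-slc}; for a complex analytic counterpart, see \cite[Theorem 10.1]{fujino-an}. It constructs a tower of modifications of $X$. The partial resolution theorem of Bierstone--Milman \cite{bm} is applied twice, to reach a hypersurface with only double normal crossing points and pinch points. The double locus is then blown up, which requires a discrepancy computation at the pinch points (\cite[Lemma 4.4]{fujino-slc}). The boundary is resolved by the work of Bierstone--Vera Pacheco \cite{bp}, and further blow-ups extend it to the ambient space (\cite[Lemma 3.3]{fujino-slc}). Condition (4) has to be followed through the whole tower.

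We use none of these four results, and there is no tower. We embed $X$ as a divisor in an irreducible variety, blow up, and take a log resolution of the ambient variety. We control this resolution only near the generic points of $X$ and of its conductor. A single rational $(n+1)$-form then defines $B$ directly on $M$. The residues of this form show that $B$ is a subboundary and that (5) holds. This is a computation in function fields, so it does not matter what the resolution does elsewhere. Apart from Bertini's theorem and elementary facts on discrepancies, the only input is the usual log resolution theorem (Theorem \ref{resol}), which \cite{fujino-slc} also uses.

Several ideas are borrowed. Embedding $X$ in a general complete intersection and resolving the latter is due to Koll\'ar (see \cite{kollar-semi} and \cite[Proposition 10.59]{kollar-book}); the embedding also appears in \cite{fujino-slc}. Including in $Z$ the exceptional divisor over the double locus, and studying it after a base change of degree two, are Fujino's ideas. Our use of the form $dt/t$ is modeled on Koll\'ar's $\mathbb P^1$-links (see \cite[Definition 9 and Proposition 14]{kollar-sources}). Our contribution is the observation that, once the boundary is defined by a differential form, these ideas need to be applied only at generic points.
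\end{say}

The following example shows the computation on which the proof rests.

\begin{ex}
Let $X=(x^2=y^2z)\subset\mathbb A^3$ and $\eta=dx\wedge dy\wedge dz/(x^2-y^2z)$. Blow up the $z$-axis. In the chart $x=sy$, the residue of $\eta$ along the exceptional divisor is $ds\wedge dz/(z-s^2)$. With $z=w^2$ and $t=(w+s)/(w-s)$ we get
$$
\frac{ds\wedge dz}{z-s^2}=\frac{dt}{t}\wedge dw.
$$
This is an identity of rational forms, and the pinch point plays no role in it. Lemma \ref{key} gives such an identity in general.
\end{ex}

Since the construction asks so little of $X$, it can be carried out on a model provided by Chow's lemma. This gives an extension that we have not seen in the literature.

\begin{thm}\label{general}
Theorem \ref{main} holds without the assumption that $X$ is quasi-projective.
\end{thm}

Section \ref{sec2} recalls the definitions and the standard facts that we need. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{general} in Section \ref{sec4}.

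\begin{notation}
Varieties are reduced, separated, and of finite type over $\mathbb C$, and may be reducible. We abbreviate simple normal crossing to {\em snc}. An $\mathbb R$-divisor $D=\sum d_iD_i$ is a {\em subboundary} if all $d_i\leq1$. We write $D^{<1}=\sum_{d_i<1}d_iD_i$ and $D^{=1}=\sum_{d_i=1}D_i$. A normal pair, with a divisor that need not be effective, is {\em sub lc} if all its discrepancies are at least $-1$. Its {\em lc centers} are then the centers of the divisors with discrepancy $-1$, and its {\em strata} are its irreducible components and its lc centers. Poincar\'e residues are normalized by $\Res_{x=0}(\frac{dx}{x}\wedge\alpha)=\alpha|_{x=0}$.
\end{notation}

\section{Preliminaries}\label{sec2}

We begin with the conventions on divisors (cf.~\cite[Section 5.1]{kollar-book}).

\begin{say}[Divisors]\label{divisors}
Let $X$ be an equidimensional $S_2$ variety which, outside a closed subset of codimension at least two, has only smooth points and double normal crossing points $(xy=0)$. Its {\em conductor} $C$ is the reduced union of the codimension one components of the singular locus. Throughout, $\Sigma$ denotes the finite set of generic points of $X$ and of $C$.

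Divisors on $X$ are understood to avoid $\Sigma$. For a Cartier divisor, this means that its local equations are units at the points of $\Sigma$. An $\mathbb R$-Cartier divisor is an $\mathbb R$-linear combination of such Cartier divisors. We may take for $K_X$ the divisor of any rational section of $\omega_X$ that generates $\omega_X$ at the points of $\Sigma$.
\end{say}

\begin{defn}[Slc pairs and slc strata]
Let $X$ be as in \ref{divisors} and let $\Delta\geq0$ be an $\mathbb R$-divisor with $K_X+\Delta$ $\mathbb R$-Cartier. On the normalization $\nu\colon X^\nu\to X$, let $\Theta$ be the sum of the reduced divisor over $C$ and the strict transform of $\Delta$, so that $K_{X^\nu}+\Theta=\nu^*(K_X+\Delta)$. We call $(X,\Delta)$ {\em semi log canonical} ({\em slc}) when $(X^\nu,\Theta)$ is log canonical. Its {\em slc strata} are the $\nu$-images of the strata of $(X^\nu,\Theta)$.
\end{defn}

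\begin{say}[Snc pairs]\label{snc}
Let $V$ be smooth and let $D$ be an $\mathbb R$-divisor with snc support. Then $(V,D)$ is sub lc if and only if $D$ is a subboundary. In that case its lc centers are the irreducible components of the intersections of components of $D^{=1}$ (see \cite[Section 2.3]{km} and \cite[Section 2.1]{kollar-book}).

For $M$, $Z$, and $B$ as in Theorem \ref{main}, the {\em strata} of $(Z,B|_Z)$ are by definition the strata of the pairs $(V,(Z-V+B)|_V)$, where $V$ runs over the components of $Z$.
\end{say}

We use Hironaka's theorem in the form given by Szab\'o.

\begin{thm}[{\cite{szabo}; see also \cite[Theorem 3]{kollar-semi} and \cite[Section 10.4]{kollar-book}}]\label{resol}
Let $D$ be a reduced Weil divisor on an irreducible quasi-projective variety $Y$. There is a projective birational morphism $\mu\colon M\to Y$ such that $M$ is smooth, $\mu^{-1}(D)\cup\Exc(\mu)$ is an snc divisor, and $\mu$ is an isomorphism over the open set where $Y$ is smooth and $D$ is snc.
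\end{thm}

It will be convenient to describe pairs by differential forms.

\begin{defn}[Forms over $X$]\label{forms}
Let $X$ be as in \ref{divisors}, and fix an $\mathbb R$-Cartier divisor $L$ on $X$. A {\em form over $X$} is a nonzero rational form $\sigma$ of top degree on a normal irreducible variety $V$, together with a proper morphism $f\colon V\to X$ whose image contains a point of $\Sigma$. The divisor $f^*L$ is then defined, and we put
$$
\Theta_\sigma=f^*L-\ddiv\sigma.
$$
Thus $K_V+\Theta_\sigma=f^*L$ for $K_V=\ddiv\sigma$. We say that $\sigma$ is {\em sub lc} if $(V,\Theta_\sigma)$ is. In this case $\mathcal S(\sigma)$ denotes the set of $f$-images of the strata of $(V,\Theta_\sigma)$.
\end{defn}

The next lemma is the familiar behavior of discrepancies under finite covers (cf.~\cite[Proposition 5.20]{km}).

\begin{lem}\label{cover}
Let $\sigma$ on $V$ and $\sigma'$ on $V'$ be forms over $X$. Suppose that $\sigma'=q^*\sigma$ for a dominant generically finite rational map $q\colon V'\dashrightarrow V$ over $X$. Then $\sigma$ is sub lc if and only if $\sigma'$ is, and in that case $\mathcal S(\sigma)=\mathcal S(\sigma')$.
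\end{lem}

\begin{proof}
The varieties $V$ and $V'$ have the same image in $X$. Since $V$ is proper over $X$, the prime divisors $F$ over $V$ correspond to the divisorial valuations of $\mathbb C(V)$ that have a center on $X$, and likewise for $V'$. By the definition of $\Theta_\sigma$,
$$
1+a(F,V,\Theta_\sigma)=1+\ord_F\sigma-\ord_FL.
$$
In the finite extension $\mathbb C(V)\subset\mathbb C(V')$, divisorial valuations extend and restrict to divisorial valuations. So every $F$ lies under some $F'$ over $V'$, and every $F'$ lies over some $F$. Such $F$ and $F'$ have the same image in $X$. If $e\geq1$ is the ramification index, then $\ord_{F'}L=e\ord_FL$, and $1+\ord_{F'}\sigma'=e(1+\ord_F\sigma)$ by the Hurwitz formula. Hence
$$
1+a(F',V',\Theta_{\sigma'})=e\bigl(1+a(F,V,\Theta_\sigma)\bigr),
$$
which gives both assertions.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
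Steps \ref{s1} and \ref{s2} construct $M$, $Z$, $B$, and $h$, and give (1)--(3). Steps \ref{s3} and \ref{s4} show that $B$ is a subboundary and prove (5). Step \ref{s5} proves (4).

\begin{step}[An ambient variety and a form]\label{s1}
On each component of $X$ and of $C$, pick a closed point at which $X$ is smooth or has a double normal crossing. Embed $X$ in $\mathbb P^N$ with $N>n$, and let $\overline X$ be its closure. Intersect $N-n-1$ general hypersurfaces of large degree containing $\overline X$. The intersection is smooth of dimension $n+1$ at the chosen points, because $X$ has embedding dimension at most $n+1$ there. It is irreducible away from $\overline X$ by Bertini's theorem, and it has no component inside $\overline X$ for dimension reasons. Take its reduced structure and remove $\overline X\setminus X$. We obtain an irreducible quasi-projective $(n+1)$-fold $Y$ which contains $X$ as a closed subvariety and is smooth at the points of $\Sigma$.

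A line bundle on a quasi-projective variety is trivial near any finite set. So there is a rational $(n+1)$-form $\eta$ on $Y$ that generates $\omega_Y(X)$ at the points of $\Sigma$. Its residue $\sigma=\Res_X\eta$ generates $\omega_X$ there. We take $K_X=\ddiv\sigma$ and write
$$
L:=K_X+\Delta=\sum_jr_jD_j,\qquad r_j\in\mathbb R,
$$
with Cartier divisors $D_j$ avoiding $\Sigma$. We may assume that each $D_j$ is effective. Indeed, a general section of a sufficiently ample twist of the ideal $\mathcal O_X\cap\mathcal O_X(D_j)$ defines an effective Cartier divisor $H_j$ avoiding $\Sigma$ with $D_j+H_j$ effective, and $D_j=(D_j+H_j)-H_j$. We view the $D_j$ as closed subschemes of $Y$.

Choose a smooth open neighborhood $U\subset Y$ of $\Sigma$, disjoint from all $D_j$, such that $\eta$ generates $\omega_Y(X)$ on $U$ and $X^0=X\cap U$ has only smooth points and double normal crossing points. The singular locus of $X^0$ is the smooth variety $C^0=C\cap U$.
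\end{step}

\begin{step}[Construction]\label{s2}
Let $Y_1\to Y$ be the blow-up of the ideal
$$
\mathcal I_C\cdot\mathcal I_{Y\setminus U}\cdot\prod_j\mathcal I_{D_j}\subset\mathcal O_Y.
$$
Every factor becomes invertible on $Y_1$. Over $U$ this is just the blow-up of $C^0$. In analytic coordinates on $U$ at a point of $C^0$, we have $X=(xy=0)$ and
$$
\eta=(\text{unit})\cdot\frac{dx}{x}\wedge\frac{dy}{y}\wedge dz_1\wedge\cdots\wedge dz_{n-1}.
$$
In the chart $y=xv$ we have $\frac{dx}{x}\wedge\frac{dy}{y}=\frac{dx}{x}\wedge\frac{dv}{v}$, and the other chart is symmetric. So the reduced inverse image $Z^0$ of $X^0$ has the following description.
\begin{itemize}
\item[($*$)] $Z^0$ is an snc divisor on the smooth variety $Bl_{C^0}U$. It is the union of the normalization of $X^0$ and a $\mathbb P^1$-bundle over $C^0$. They meet along the \'etale double cover of $C^0$ given by the two branches of $X^0$. The divisor of $\eta$ on $Bl_{C^0}U$ is $-Z^0$.
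\end{itemize}

The inverse image of $X\cup(Y\setminus U)$ in $Y_1$ has pure codimension one. Apply Theorem \ref{resol} to it, and let $g\colon M\to Y_1\to Y$ be the composite. Then $M$ is smooth and quasi-projective, and $g^{-1}(U)=Bl_{C^0}U$. Let $Z$ be the closure of $Z^0$ in $M$, and let $G$ be the reduced divisor $g^{-1}(Y\setminus U)$. They have no common component, and $Z+G$ is snc. The morphism $h=g|_Z\colon Z\to X$ is projective. It is surjective because $X^0$ is dense in $X$.

The scheme $B_j=g^{-1}(D_j)$ is a Cartier divisor on $M$ supported in $G$, and $B_j|_Z=h^*D_j$. Take $K_M=\ddiv g^*\eta$ and define $B$ by
\begin{equation}\label{defB}
K_M+Z+B=\sum_jr_jB_j.
\end{equation}
By ($*$), $B$ is supported in $G$. This gives (1) and (2). Restricting \eqref{defB} to $Z$ gives (3). We discard the components of $B$ that are disjoint from $Z$. This changes nothing near $Z$.
\end{step}

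\begin{step}[The strict transform of $X$]\label{s3}
We use Definition \ref{forms} with $L=K_X+\Delta$. For each component $V$ of $Z$, the residue $\sigma_V=\Res_Vg^*\eta$ is a form over $X$ with divisor $(K_M+V)|_V$. By \eqref{defB},
\begin{equation}\label{theta}
\Theta_{\sigma_V}=(Z-V+B)|_V,
\end{equation}
and this divisor has snc support.

Suppose that $V$ is the strict transform of a component $X_i$ of $X$. Then $\sigma_V$ is the pull-back of $\sigma$ under the birational map $V\dashrightarrow X_i^\nu$. On $X_i^\nu$, the form $\sigma$ has simple poles along the divisors over $C$, and its divisor agrees with $K_X$ at all other points of codimension one. So the pair attached to it is $(X_i^\nu,\Theta|_{X_i^\nu})$, which is log canonical. By Lemma \ref{cover}, $\sigma_V$ is sub lc. By the same lemma, the union of the sets $\mathcal S(\sigma_V)$ over all such $V$ is exactly the set of slc strata of $(X,\Delta)$.
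\end{step}

\begin{step}[The other components]\label{s4}
Let $E$ be any other component of $Z$. By ($*$), it maps onto a component of $C$ with generic fiber $\mathbb P^1$, and $-\ddiv\sigma_E$ restricts to a reduced divisor of degree two on that fiber. Let $T$ be the closure in $E$ of a point of this divisor. Then $T$ is a component of $E\cap V$ for some strict transform $V$ as in Step \ref{s3}. In particular, $T$ is smooth and has coefficient one in $\Theta_{\sigma_V}$.

The residue $\tau=\Res_T\sigma_E$ is a form over $X$ with divisor $(K_M+E+V)|_T$. Therefore
$$
\Theta_\tau=(Z-E-V+B)|_T=(\Theta_{\sigma_V}-T)|_T.
$$
By Step \ref{s3} and \ref{snc}, this is a subboundary with snc support, and every stratum of $(T,\Theta_\tau)$ is a stratum of $(V,\Theta_{\sigma_V})$.

Now consider the form $\rho=\frac{dt}{t}\wedge\tau$ on $T\times\mathbb P^1$, which we map to $X$ through $T$. We have
$$
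\Theta_\rho=\Theta_\tau\times\mathbb P^1+T\times\{0\}+T\times\{\infty\}.
$$
By \ref{snc} again, $\rho$ is sub lc and $\mathcal S(\rho)=\mathcal S(\tau)\subset\mathcal S(\sigma_V)$. Lemma \ref{key} below gives a dominant generically finite rational map $q\colon T\times\mathbb P^1\dashrightarrow E$ over $X$ with $q^*\sigma_E=\rho$. By Lemma \ref{cover}, $\sigma_E$ is sub lc and $\mathcal S(\sigma_E)\subset\mathcal S(\sigma_V)$.

Thus \eqref{theta} is a subboundary for every component of $Z$. Each component of $B$ meets $Z$, so by (2) its coefficient occurs in one of the divisors \eqref{theta}. Hence $B$ is a subboundary. Moreover, the strict transforms contribute exactly the slc strata, and the other components contribute nothing new. This proves (5).
\end{step}

\begin{step}[The direct image]\label{s5}
The divisor $R=\lceil-\Delta_Z^{<1}\rceil=\lceil-B^{<1}\rceil|_Z$ is effective, Cartier, and disjoint from $Z^0$. So $\mathcal O_X\subset h_*\mathcal O_Z\subset h_*\mathcal O_Z(R)$. Let $s$ be a section of $h_*\mathcal O_Z(R)$ on an open set $\Omega\subset X$.

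Over $\Omega\cap X^0$, the section $s$ is a regular function, so it is constant on the fibers of the $\mathbb P^1$-bundle in ($*$). Its restrictions to the two branches of $X^0$ therefore agree along $C^0$. Two functions on the branches of $(xy=0)$ that agree on their intersection glue. Hence $s=h^*\varphi$ over $\Omega\cap X^0$, for a regular function $\varphi$ on $\Omega\cap X^0$.

Let $P$ be a prime divisor of $\Omega$ not meeting $X^0$. Then $X$ is smooth at the generic point of $P$. So the strict transform $V$ of the component containing $P$ is isomorphic to $X$ over that point. The corresponding divisor on $V$ has coefficient $\mult_P\Delta\geq0$ in $\Theta_{\sigma_V}$. It therefore does not occur in $R|_V=\lceil-\Theta_{\sigma_V}^{<1}\rceil$, and $\varphi$ has no pole along $P$.

Since $X$ is $S_2$, the function $\varphi$ is regular on $\Omega$. Since $Z$ is reduced and $Z^0$ is dense in $Z$, we have $s=h^*\varphi$ over all of $\Omega$. This proves (4).
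\end{step}

All the assertions of Theorem \ref{main} are now established.
\end{proof}

It remains to supply the identity used in Step \ref{s4}.

\begin{lem}\label{key}
Let $E\to S$ be a dominant morphism of irreducible varieties, with $E$ smooth and with generic fiber $\mathbb P^1_k$, where $k=\mathbb C(S)$. Let $\alpha$ be a rational form of top degree on $E$ such that $-\ddiv\alpha$ restricts to a reduced divisor $\Gamma$ of degree two on $\mathbb P^1_k$. Let $T\subset E$ be the closure of a point of $\Gamma$. Then there is a dominant generically finite rational map $q\colon T\times\mathbb P^1\dashrightarrow E$ over $S$ such that
$$
q^*\alpha=\frac{dt}{t}\wedge\Res_T\alpha.
$$
\end{lem}

\begin{proof}
The field $k'=\mathbb C(T)$ has degree at most two over $k$, and the inclusion $T\subset E$ gives a $k'$-point of $\Gamma$. So $\Gamma_{k'}$ consists of two distinct $k'$-points. Choose a coordinate $t$ on $\mathbb P^1_{k'}$ in which the given point is $0$ and the other is $\infty$. The projection $\mathbb P^1_{k'}\to\mathbb P^1_k$ defines $q$. It is \'etale along $\mathbb P^1_{k'}$ and induces the identity from $T\times\{0\}$ to $T$.

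Write $q^*\alpha=u\,\frac{dt}{t}\wedge\Res_T\alpha$ with $u\in k'(t)^*$. The forms $q^*\alpha$ and $\frac{dt}{t}\wedge\Res_T\alpha$ both have divisor $-(0)-(\infty)$ on $\mathbb P^1_{k'}$, so $u\in k'$. Residues commute with \'etale pull-back, so taking residues along $t=0$ gives $u=1$.
\end{proof}

\begin{proof}[Proof of Remark \ref{supp}]
If $K_X+\Delta$ is $\mathbb Q$-Cartier, take all $r_j$ rational. If the components of $X$ are smooth in codimension one, then $X^0$ is already an snc divisor on $U$, and we omit the factor $\mathcal I_C$ in Step \ref{s2}. Then $g$ is an isomorphism over $U$, so $Z^0=X^0$ and $h$ is birational. There are no components $E$ to treat in Step \ref{s4}, and no gluing is needed in Step \ref{s5}. The rest of the proof is unchanged.
\end{proof}

\section{Pairs that are not quasi-projective}\label{sec4}

In this section only, we use two further facts about an arbitrary variety $X$.
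\begin{itemize}
\item[(a)] Finitely many points of $X$ whose local rings have dimension at most one lie in a common affine open subset (see \cite[Tag 09NN]{stacks}).
\item[(b)] If $X'\subset X$ is a dense quasi-projective open subset, then there is a blow-up $p\colon\widetilde X\to X$, with center disjoint from $X'$, such that $\widetilde X$ is quasi-projective. This is Chow's lemma in the form of \cite[I, Corollaire 5.7.14]{rg}; see also \cite[Corollary 2.6]{conrad}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{general}]
By (a), there is an affine open set $X'\supset\Sigma$. It is dense in $X$. Take $p\colon\widetilde X\to X$ as in (b). Then $\widetilde X$ is reduced and contains $X'$ as a dense open subset.

The constructions of $Y$ and $\eta$ in Step \ref{s1} use only quasi-projectivity, equidimensionality, and the structure of the variety near $\Sigma$. So they apply to $\widetilde X$. We regard $\sigma=\Res_{\widetilde X}\eta$ as a rational section of $\omega_X$ and put $L=\ddiv\sigma+\Delta$ on $X$. As before, $p^*L=\sum r_jD_j$ with effective Cartier divisors $D_j$ on $\widetilde X$ avoiding $\Sigma$. We choose $U$ as in Step \ref{s1}, and so small that $X^0=\widetilde X\cap U$ lies in $X'$.

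Carry out Step \ref{s2} for $\widetilde X\subset Y$ and the strict transform of $C$, and put $h=p\circ g|_Z$. This surjection is proper and $Z$ is quasi-projective, so $h$ is projective. We still have $h^{-1}(X^0)=Z^0$, the description ($*$), and the equality $\sum r_jB_j|_Z=h^*L$. So (1)--(3) hold, and Steps \ref{s3}--\ref{s5} apply to $h\colon Z\to X$ word for word.
\end{proof}

\end{document}
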